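\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{fact}{Sensitivity Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Beyond M-Convexity]{Beyond M-Convexity: Efficient and Strategy-Proof School Choice under Any Linear Policy Goal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
District-level diversity goals can be incompatible with efficiency, individual rationality, and strategy-proofness, and the known general possibility results require the goal to be M-convex. We show that large markets need no such restriction. For every goal described by linear equations and inequalities, there is a deterministic, prior-free mechanism that satisfies the goal, individual rationality, and strategy-proofness at every preference profile, and whose outcome is \emph{exactly} constrained efficient with probability tending to one. The conclusion can fail for goals that are not convex.
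\end{abstract}

\maketitle

\section{Introduction}

An interdistrict school choice program lets children attend schools outside the district where they live. The authorities who run these programs care about more than the families' rankings. They want each district to keep its enrollment, and they want neighboring districts to have similar student populations. Hafalir, Kojima, and Yenmez (2018), henceforth HKY, ask which goals of this kind can be combined with efficiency, individual rationality, and strategy-proofness. They show that top trading cycles succeeds if the goal is \emph{M-convex}, and that no mechanism need succeed if it sets ceilings on student types at the district level. Their motivating case, Minnesota's bound on differences in composition across districts, falls on the negative side. Later work has extended the positive result and has shown that its matroid structure is hard to dispense with.

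This paper shows that the obstacle disappears in large markets, and that none of the requirements has to be replaced by an approximate version. Fix a problem and any goal given by linear constraints, and let the numbers of students and seats grow in proportion. Theorem \ref{thm:main} provides a deterministic mechanism that meets the goal, is individually rational, and is strategy-proof \emph{at every preference profile}. When preferences are drawn at random, with probability tending to one there is \emph{no Pareto improvement at all} that meets the goal. The mechanism does not know the preference distribution. We ask only that, among students of a given type and initial school, each school be a first choice with positive probability.

The theorem covers district-level floors and ceilings, proportional quotas, balanced exchange, Minnesota's rule together with balanced exchange, and any combination of them. It also covers the exchange of bundles of indivisible goods. Adding a lottery, we obtain a version that treats equal students equally and applies to a fixed preference profile. The theorem has two limits. Efficiency cannot be had at all profiles, however large the market. And linearity cannot simply be dropped: Theorem \ref{thm:nonconvex} gives a nonconvex goal under which inefficiency persists.

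The usual large-market argument estimates prices and lets each student choose from a budget set. It leaves an error that grows with the market, whereas a single missed trade violates efficiency. To remove the error, the mechanism must offer particular schools to students whose rankings it knows. Yet strategy-proofness forbids a student's options to depend on her own report. We get around this with an idea from Ebert's hat puzzle. The mechanism \emph{guesses} some students' rankings from the reports of the others, in such a way that almost always all the guesses are right.

In the remaining rare event many guesses are wrong at once, and the goal must still be met exactly. The trades needed to restore it depend on everyone's reports, including those of the students who must make these trades. Most of the construction serves to break this circularity. The resulting mechanism is a proof of possibility. It needs very large markets, and we do not propose it for practical use.

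\subsection*{Related Literature}
The positive result of HKY builds on Suzuki, Tamura, and Yokoo (2018) and is extended by Hafalir, Kojima, and Yenmez (2023). For constraints imposed school by school, Imamura and Kawase (2025) prove that generalized matroids form a maximal domain, and Kawase (2026) treats matroid constraints with indifferences. S\"onmez (1999) shows that the three properties conflict when agents trade several goods. These papers demand efficiency at every profile. We keep all their other demands and obtain efficiency with high probability, with no matroid structure.

Earlier results for general constraints or bundles relax at least one requirement by a small amount. Hashimoto (2018) keeps incentives and feasibility exact and obtains approximate efficiency. Ashlagi, Saberi, and Shameli (2020) allow small violations of the constraints in a model without endowments. Azevedo and Budish (2019) and Nguyen, Teytelboym, and Vardi (2025) weaken strategy-proofness. Closest to us, Echenique, Erlanson, and Vakarova (2026) obtain exact feasibility and exact efficiency with approximate incentives, for a designer who knows the limit economy. To our knowledge, no earlier result combines exact dominant strategies, individual rationality, and feasibility with a probability of exact efficiency that tends to one under general linear constraints.

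Several tools are borrowed. Lemma \ref{lem:prices} adapts the equilibrium with random incomes of Nguyen, Teytelboym, and Vardi (2025), with constraints priced as in Echenique, Miralles, and Zhang (2021). Computing prices from a sample of reports is familiar from Segal (2003). The sensitivity theory of Cook, Gerards, Schrijver, and Tardos (1986) is used to obtain exact efficiency by Echenique, Erlanson, and Vakarova (2026) as well. Lemma \ref{lem:grid} is a variant of the Hamming-code solution of Ebert's puzzle (see Lenstra and Seroussi, 2005), and Aggarwal et al.\ (2005) use other hat games to derandomize auctions.

Section \ref{sec:model} sets out the model, Section \ref{sec:results} states the results, and Section \ref{sec:mech} constructs the mechanism. Section \ref{sec:conclusion} lists open questions. Proofs not given in the text are in the Appendix.

\section{Model}\label{sec:model}

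\subsection{Preliminary Definitions}
A \df{base problem} consists of finite sets of schools $\C$, districts, and types, a district and a capacity $q_c$ for each school, and $n$ students. Each student has a type and an \df{initial school}, and this initial matching respects the capacities. Students with the same type and initial school form a \df{group}. Group $g$ has $n_g\geq 1$ members and initial school $c_g$. \df{Market $k$} consists of $k$ copies of the $n$ students, called \df{cohorts}, and has capacities $kq_c$.

Each student privately knows her strict ranking $P$ of the schools. We write $\bP$ for a profile of rankings. As in HKY, being unmatched is worst. It therefore never occurs in an individually rational matching or in an improvement on one, and we take a \df{matching} to assign every student to a school.

A \df{preference distribution} $\mu$ gives a probability distribution $\mu_g$ over rankings for each group. Under $\mu$, rankings are independent, and those of group $g$ follow $\mu_g$. We call $\mu$ \df{rich} if, under each $\mu_g$, every school is ranked first with positive probability. Full support is sufficient but not necessary. Let $\gamma(\mu)$ be the smallest positive value of $\mu_g(P)$.

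\subsection{Policy Goals and Mechanisms}
The \df{distribution} $\xi$ of a matching lists the number $\xi^t_c$ of type-$t$ students at each school $c$. A \df{policy goal} is a set $\Xi$ of real vectors, and a matching of market $k$ satisfies it if $\xi/k\in\Xi$. We assume that the initial matching does so. HKY show that this assumption is needed for individual rationality.

\begin{definition}
A policy goal is \df{linear} if it is defined by finitely many linear equations and weak inequalities with rational coefficients.
\end{definition}

A matching is \df{admissible} if it respects the capacities and satisfies the goal. It is \df{individually rational} if no student prefers her initial school to her assignment. An admissible matching is \df{constrained efficient} if no admissible matching makes some student better off and none worse off. A \df{mechanism} maps profiles to matchings. It is \df{strategy-proof} if no student, at any profile, obtains a better school by misreporting. It is admissible, or individually rational, if all its outcomes are.

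\section{Achieving Linear Policy Goals with Efficient Outcomes}\label{sec:results}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix a base problem and a linear policy goal. There are a number $\eta>0$ and a deterministic mechanism $\phi^k$ for each market $k$ such that:
\begin{enumerate}[(i)]
\item every $\phi^k$ is admissible, individually rational, and strategy-proof;
\item for every $\gamma>0$ there is a constant $K$ such that, for every $k$ and every rich $\mu$ with $\gamma(\mu)\geq\gamma$,
\[
\Pr\nolimits_\mu\big[\phi^k(\bP)\text{ is constrained efficient}\big]\ \geq\ 1-Kk^{-\eta}.
\]
\end{enumerate}
\end{theorem}

The goal may contain equations, the schools may be full, and the initial matching may be completely segregated. No genericity or uniqueness of equilibrium is assumed.

\begin{example}[Minnesota's rule]
Let $\xi^t_d$ be the number of type-$t$ students in district $d$, and let $n_d>0$ be its initial enrollment in the base problem. Balanced exchange and HKY's $\alpha$-diversity policy require
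\[
\sum_t\xi^t_d=n_d \quad\text{and}\quad \frac{\xi^t_d}{n_d}-\frac{\xi^t_{d'}}{n_{d'}}\leq\alpha \qquad\text{for all } t,d,d'.
\]
For rational $\alpha$ this goal is linear. It stays linear if we add floors, ceilings, or bounds on proportions, at schools or at districts. If the initial matching is not $\alpha$-diverse, one can require instead that no gap in composition widen, which is also linear.
\end{example}

\begin{example}[Bundles]
Let each ``school'' be a bundle of indivisible goods, with a capacity that never binds, and let the goal say that the use of each good equals its supply. Theorem \ref{thm:main} then applies to exchange economies with arbitrary strict preferences over bundles.
\end{example}

Part (ii) cannot be strengthened to hold at all profiles. In Example 4 of HKY, every capacity and every ceiling is initially tight. In market $k$, let all students outside one cohort rank their initial schools first. The remaining cohort then faces exactly the problem for which HKY prove their impossibility result.

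The mechanism $\phi^k$ gives different roles to students of the same group. Drawing the roles by lottery restores symmetry and removes the need for random preferences.

\begin{corollary}\label{cor:lottery}
Permute the students of each group uniformly at random and then apply $\phi^k$. For every realization of the permutation, this mechanism is admissible, individually rational, and strategy-proof. For every $\gamma>0$ there is $K$ such that, at every profile whose empirical distribution $\mu$ is rich with $\gamma(\mu)\geq\gamma$, its outcome is constrained efficient with probability at least $1-Kk^{-\eta}$.
\end{corollary}

Market size alone is not enough for these conclusions.

\begin{theorem}\label{thm:nonconvex}
There are a base problem, a nonconvex policy goal, and a nonempty open set of preference distributions under each of which every sequence of admissible, individually rational, and strategy-proof mechanisms is inefficient with probability at least $1/10-o(1)$.
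\end{theorem}

\begin{proof}
Five students of one type start at school $c_0$, which has capacity five. Schools $c_1$ and $c_2$ have capacity two. The goal is that $c_1$ and $c_2$ be both empty or both full. Let $\mu$ give a probability in $(0.48,0.5)$ to each of the rankings $P=(c_1,c_2,c_0)$ and $P'=(c_1,c_0,c_2)$. With probability tending to one, at least $2k$ students have each of these rankings. The initial matching is then dominated, so efficiency requires both schools to be full.

Let $\pi$ be the probability that a mechanism fills them. Let $\pi_s$ be the probability, over the others' reports, that student $s$ can obtain $c_1$ by some report. Then $2k\pi\leq\sum_s\pi_s$. By strategy-proofness and individual rationality, $s$ receives $c_2$ only if she has ranking $P$ and cannot obtain $c_1$, or she has neither $P$ nor $P'$. Hence
\[
2k\pi\ \leq\ \tfrac12\sum_s(1-\pi_s)+0.04\cdot 5k\ \leq\ \tfrac12(5k-2k\pi)+0.2k,
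\]
which gives $\pi\leq 9/10$.
\end{proof}

\section{The Clearinghouse Mechanism}\label{sec:mech}

We now construct $\phi^k$. A sample of students determines a default menu for everyone else. A small part of the market, the \emph{clearinghouse}, corrects the errors that these menus leave. The rest of the market is split into two \emph{halves}, which restore the goal when the clearinghouse fails.

The construction applies when $k$ exceeds a threshold that depends only on the base problem and the goal. For smaller $k$, $\phi^k$ returns the initial matching. Constants in $O(\cdot)$ likewise depend only on the base problem and the goal, except in the proofs of Proposition \ref{prop:eff} and Corollary \ref{cor:lottery}, where they may also depend on $\gamma$. The norm is the maximum norm. All sets are listed in a fixed order, and all arbitrary selections follow fixed rules.

\subsection{Flows and Prices}
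A \df{transfer} is a pair $e=(g,c)$ with $c\neq c_g$. The \df{flow} of an assignment of some students counts how many of them make each transfer. The distribution of a matching is an affine function of its flow. So there is a rational polytope $Q$ of nonnegative vectors, containing $0$, such that a matching of market $k$ is admissible if and only if its flow lies in $kQ$.

Discard the transfers that vanish on all of $Q$, and let $E$ be the set of those that remain. If $E$ is empty, the initial matching is the only admissible one, so assume that it is not. Let $\C_g$ consist of $c_g$ and the schools $c$ with $(g,c)\in E$. A \df{menu} for group $g$ is a subset of $\C_g$ that contains $c_g$.

Let $V$ be the linear span of $Q$, and write $y\equiv y'$ if $y-y'\in V$. Fix $z\in\Z^E$ and a positive integer $D$ such that $z/D$ is in the relative interior of $Q$. Every coordinate of $z$ is at least $1$, and there is $\epsilon>0$ such that
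\begin{equation}\label{eq:interior}
\ell z+w\in \ell DQ\qquad\text{whenever } \ell>0,\ w\in V,\ \|w\|\leq\epsilon\ell.
\end{equation}
Because $V$ is spanned by integer vectors, each of its points is within $O(1)$ of an integer point of $V$. For $y\in\Z^E$, let $[y]$ be a shortest integer vector with $[y]\equiv y$. Then $\|[y]\|\leq\dist(y,V)+O(1)$.

A \df{kind} is a pair $\theta=(g,P)$. An \df{allocation} $X$ specifies a mass $X_{\theta,c}\geq0$ for each kind and each $c\in\C_g$ that $P$ ranks weakly above $c_g$. Its flow is $x(X)$. Let $\mathcal M_{\theta,c}$ be the set of menus from which kind $\theta$ chooses $c$.

\begin{lemma}\label{lem:prices}
Let $\mu$ be rich. There are probability distributions $\sigma_g$, each over at most $|\C|$ menus, and utility functions $u_\theta$ on $\C_g$ that represent the rankings, with the following property. The allocation
\[
X^*_{\theta,c}=n_g\,\mu_g(P)\,\sigma_g(\mathcal M_{\theta,c})
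\]
solves the problem of maximizing $u\cdot X$ subject to $x(X)\in Q$ and $\sum_cX_{\theta,c}=n_g\mu_g(P)$ for all $\theta$.
\end{lemma}

\subsection{Guessing Reports}
Let $W$ be a power of two. A \df{grid} is an array whose $W-1$ columns are labeled by the nonzero vectors of $\Z_2^{\log_2W}$. Each cell holds an ordered list of items, and each item either is or is not a \df{hit}. The \df{checksum} $h$ is the sum of the column labels of all hits. An item is \df{called} if the labels of the hits \emph{other than itself} sum to zero and no earlier item of its cell is a hit. Being called therefore does not depend on whether the item itself is a hit.

\begin{lemma}\label{lem:grid}
If $h\neq0$, the called items are exactly the first hits of the cells in column $h$. Suppose that items are hits independently, with probabilities $q$ satisfying $\sum\min\{q,1-q\}\geq L$ in every cell. Then a given cell has no hit with probability at most $e^{-L}$, and $\Pr[h=0]\leq W^{-1}(1+e^{-2L})^{\log_2W}$.
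\end{lemma}

So the guess that every called item is a hit is correct unless $h=0$, which is rare.

\subsection{Roles and Default Menus}
Set $\eta=1/(21|E|+35)$, and let $W$ be the largest power of two with $W\leq k^\eta$. Thus $W^{3|E|+5}\leq k^{1/7}$. Let
\[
m=\lceil k^{2/3}\rceil,\quad \Delta=k^{3/4},\quad \tau=k^{-1/5},\quad R=\lceil k^{5/6}\rceil,\quad \lambda=\lceil k^{0.99}\rceil .
\]
The \df{clearinghouse} $Z$ consists of a \df{sample} $S$ of $m$ cohorts and $J=(W-1)W^{3|E|+1}$ \df{teams}. Team $i$ has three parts:
\begin{itemize}
\item $H_i$, with $(W-1)WR$ cohorts, in which rankings are guessed;
\item $I_i$, with $W^3R$ cohorts, which undoes most of the effect of wrong guesses;
\item $F_i$, with $W^3$ cohorts, which undoes the rest.
\end{itemize}
So $Z$ has $O(k^{41/42})$ students. The other cohorts are divided as evenly as possible into \df{halves} $B_1$ and $B_2$.

\smallskip\noindent\textbf{Default menus.}
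Let $\hat\mu$ be the empirical distribution of the sample's reports if it is rich, and the uniform distribution otherwise. Apply Lemma \ref{lem:prices} to $\hat\mu$ to obtain $\sigma$, $u$, $X^*$, and $x^*=x(X^*)\in Q$. Let $\rho_g(M)$ be proportional to $\max\{\sigma_g(M)-\tau,0\}$. The normalizing sum is at least $1-|\C|\tau$, so
\begin{equation}\label{eq:rho}
(1-|\C|\tau)\,\rho_g(M)\leq\sigma_g(M)-\tau\qquad\text{whenever }\rho_g(M)>0.
\end{equation}
Let $\bar x$ be the expected flow of a cohort whose rankings and menus are drawn independently from $\hat\mu$ and $\rho$. Then $\bar x=x^*+O(\tau)$.

A sample member's \df{default menu} is $\C_g$. In each of $B_1,B_2,I_i,F_i$, assign default menus from the support of $\rho_g$ so that, for every $l$, the first $l$ cohorts contain $ln_g\rho_g(M)+O(1)$ group-$g$ students with menu $M$.\footnote{Give each successive student the menu that is furthest behind its quota. No menu is ever ahead by one or more, so none is behind by more than $|\C|$.}

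For $H_i$, create $Rn_g$ \df{slots} for each group $g$. Each slot carries a ranking $P$, its \df{guess}, and a menu $M$. The number of slots carrying $(g,P,M)$ is $Rn_g\hat\mu_g(P)\rho_g(M)$, rounded up or down. Arrange $H_i$ in a grid with one row per slot, and with $W$ students of the slot's group in each cell. A student's default menu is her slot's menu, and she is a hit if she reports her slot's guess. Let $h_i$ be the checksum of this grid.

The \df{default flow} of a set of students is their flow when each takes her favorite school in her default menu. Let $\beta=R\bar x+O(1)$ be the flow obtained when each slot chooses from its menu according to its guess.

\smallskip\noindent\textbf{The grid of teams.}
The teams are themselves the items of a grid, with one row, $W^{3|E|+1}$ teams per cell, and checksum $h$. Team $i$ is a hit if the first student of $F_i$ ranks her initial school first and the default flow of $F_i$ equals $a_i$. Here $a_i$ is a vector that maximizes the probability of this event when the rankings in $F_i$ are drawn from $\hat\mu$. The purpose of this grid is to let a called team use $a_i$ in place of the actual flow of $F_i$.

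\smallskip\noindent\textbf{Volunteers.}
Within each of $B_1,B_2,I_i,F_i$, give the students of group $g$ \df{standby schools} in advance, by cycling through $\C_g\setminus\{c_g\}$ if this set is nonempty. A student \df{volunteers} for the corresponding transfer if she ranks her standby school above her initial school. A set of $l$ cohorts is \df{stocked} if it has at least $l/\log k$ volunteers for every $e\in E$. To \df{draft} a vector $y\in\Z^E_+$ from a set is to move its first $y_e$ volunteers for $e$, for each $e$.

\smallskip\noindent\textbf{The halves.}
The $l$th cohort of $B_j$ is \df{admitted} if, for every $l'<l$, the default flow of the first $l'$ cohorts of $B_j$ is within $\Delta$ of $l'\bar x$. Let $r_j$ be the default flow of the admitted cohorts of $B_j$ if the \emph{other} half is stocked, and $0$ otherwise. At every profile,
\begin{equation}\label{eq:r}
r_j=l\bar x+O(\Delta)\quad\text{for some $l$ between $0$ and the number of cohorts in $B_j$.}
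\end{equation}
Let $r=r_1+r_2$, and let $\mathcal R$ be the set of all values that $r$ can take given the sample's reports.

\subsection{Repairs}
A \df{placement} $Y$ gives each slot a school in $\C_g$ that its guess ranks weakly above $c_g$. It has a flow $x(Y)$ and a total utility under $u$. A vector $f\in\Z^E$ is \df{repairable} if $f+x(Y)\in kQ$ for some placement $Y$. In that case, let $Y(f)$ be such a placement with the largest total utility.

\begin{lemma}\label{lem:stable}
Ties can be broken so that $Y(f)$ and $Y(f')$ differ in $O(1)$ slots whenever $f$ and $f'$ are repairable and $\|f-f'\|\leq1$.
\end{lemma}

Let $\mathcal B$ be the box of integer vectors within $\Delta$ of $W^3R\bar x$. Let $b_i$ be the point of $\mathcal B$ nearest, coordinate by coordinate, to the default flow of $I_i$. Define
\[
v_i=\big(\text{default flow of }Z\setminus(I_i\cup F_i)\big)+a_i-\beta,\qquad f_i=v_i+b_i+r .
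\]
The vector $f_i$ is team $i$'s estimate of the flow of everyone but one hit per slot. Team $i$ is \df{ready} if every cell of $H_i$ has a hit, $I_i$ and $F_i$ are stocked, and $v_i+b+r'$ is repairable for all $b\in\mathcal B$ and $r'\in\mathcal R$. Readiness depends only on reports in $Z$, and it depends on those in $I_i\cup F_i$ only through who volunteers.

For $s\in H_i$, let $\bP^s$ be the profile in which her report is replaced by her slot's guess. She is \df{appointed} if team $i$ is called, she is called, and team $i$ is ready at $\bP^s$. Her \df{special menu} consists of her initial school and the school that $Y(f_i(\bP^s))$ gives her slot. Let $y_i$ be the flow of the appointed students of $H_i$ when each chooses from her special menu.

Team $i$ \df{executes} if it is called, it is ready, and $h_i\neq0$. It \df{misfires} if it is called and $h_i=0$. When $h_i\neq0$, every called student is a hit, so $\bP^s=\bP$. It follows that an executing team has exactly one appointed student per slot, that these students take the placement $Y(f_i)$, and that their default flow is $\beta$. A team that neither executes nor misfires has no appointed students.

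\begin{lemma}\label{lem:misfire}
There is an integer $\Lambda=O(W^2)$ with the following property. If a member of $I_i$ changes her report without changing whether she volunteers, then $y_i$ changes by at most $\Lambda$.
\end{lemma}

Finally, let $\nu$ be the number of executing teams. Let $x_0$ be the default flow of the members of $Z$ who are neither appointed nor in $I_i\cup F_i$ for a misfiring team $i$. Put
\[
\psi=x_0-\sum_{i\text{ executes}}(v_i+b_i).
\]
The clearinghouse is \df{sound} if $h\neq0$, some team $i$ executes, and the default flow of $I_i$ lies in $\mathcal B$. Soundness, $\nu$, and $\psi$ depend only on reports in $Z$.

\medskip\noindent\textbf{Clearinghouse Algorithm}
\begin{description}
\item[Step 1] If neither half is stocked, return the initial matching.
\item[Step 2] Appointed students choose from their special menus. If team $i$ misfires, the members of $I_i\cup F_i$ keep their initial schools unless they are moved in Step 3. All other members of $Z$ choose from their default menus.
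\item[Step 3] Do the following for each misfiring team $i$ such that $I_i$ and $F_i$ are stocked. Let $\omega=nW^2Rz-y_i$. Consider the $l$th volunteer for $e$ in $I_i$, and recompute $\omega$ with her report replaced by a fixed ranking that puts her standby school first. Move her if $l$ is at most the recomputed $\omega_e$. Let $\omega'$ be the flow of those moved in this way. Draft $\Lambda z+\omega-\omega'$ from $F_i$.
\item[Step 4a] Suppose that the clearinghouse is sound. In each half, the admitted cohorts choose from their default menus, provided the other half is stocked. Everyone else in the halves keeps her initial school.
\item[Step 4b] Suppose that it is not sound. If $B_1$ is stocked, draft $\lambda z+[\nu r_2-\psi]$ from it. If $B_2$ is stocked, draft from it $\lambda z+[\nu r_1]$ when $B_1$ is stocked, and $\lambda z+[\nu r_1-\psi]$ when $B_1$ is not. Everyone else in the halves keeps her initial school.
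\end{description}

Step 4b works because the flow of the clearinghouse, however complicated, is \emph{additive} in $r_1$ and $r_2$ modulo $V$. Each half can thus cancel the part caused by the other. Let $\phi^k$ return the outcome of this algorithm. Theorem \ref{thm:main} follows from three propositions.

\begin{proposition}\label{prop:adm}
At every profile, all drafts can be carried out and the outcome is admissible.
\end{proposition}

\begin{proposition}\label{prop:sp}
The mechanism $\phi^k$ is individually rational and strategy-proof.
\end{proposition}

\begin{proposition}\label{prop:eff}
If $\mu$ is rich and $\gamma(\mu)\geq\gamma$, the outcome is constrained efficient with probability $1-O(1/W)$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

M-convexity guarantees that a policy goal can be met efficiently at every profile. In a large market where efficiency may fail with vanishing probability, every linear goal can be met, and the other requirements remain exact.

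Several questions remain. Our exponent $\eta$ is small and our constants are large, and we do not know the best rate. It would be valuable to find a simple mechanism with the same guarantees for particular goals, such as Minnesota's. Our proof also does not cover convex goals with curved boundaries, for which Lemma \ref{lem:stable} is not available, or markets that do not grow by replication.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Aggarwal, G., A. Fiat, A. Goldberg, J. Hartline, N. Immorlica, and M. Sudan (2005). Derandomization of auctions. \emph{Proceedings of STOC}, 619--625.
\item Ashlagi, I., A. Saberi, and A. Shameli (2020). Assignment mechanisms under distributional constraints. \emph{Operations Research} 68.
\item Azevedo, E., and E. Budish (2019). Strategy-proofness in the large. \emph{Review of Economic Studies} 86.
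\item Cook, W., A. Gerards, A. Schrijver, and \'E. Tardos (1986). Sensitivity theorems in integer linear programming. \emph{Mathematical Programming} 34, 251--264.
\item Diaconis, P., and D. Freedman (1980). Finite exchangeable sequences. \emph{Annals of Probability} 8, 745--764.
\item Echenique, F., A. Erlanson, and A. Vakarova (2026). Fairness and incentives in combinatorial assignment. arXiv:2611.31557.
\item Echenique, F., A. Miralles, and J. Zhang (2021). Constrained pseudo-market equilibrium. \emph{American Economic Review} 111.
\item Hafalir, I., F. Kojima, and M. B. Yenmez (2018). Interdistrict school choice: A theory of student assignment. arXiv:1812.11297.
\item Hafalir, I., F. Kojima, and M. B. Yenmez (2023). Efficient market design with distributional objectives. arXiv:2301.00232.
\item Hashimoto, T. (2018). The generalized random priority mechanism with budgets. \emph{Journal of Economic Theory} 177, 708--733.
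\item Imamura, K., and Y. Kawase (2025). Efficient and strategy-proof mechanism under general constraints. \emph{Theoretical Economics} 20, 481--509.
\item Kawase, Y. (2026). Top trading cycles with indifferences under matroid constraints. arXiv:2609.32337.
\item Lenstra, H., and G. Seroussi (2005). On hats and other covers. arXiv:cs/0509045.
\item Nguyen, T., A. Teytelboym, and S. Vardi (2025). Efficiency, envy, and incentives in combinatorial assignment. arXiv:2509.13198.
\item Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley.
\item Segal, I. (2003). Optimal pricing mechanisms with unknown demand. \emph{American Economic Review} 93.
\item S\"onmez, T. (1999). Strategy-proofness and essentially single-valued cores. \emph{Econometrica} 67.
\item Suzuki, T., A. Tamura, and M. Yokoo (2018). Efficient allocation mechanism with endowments and distributional constraints. \emph{Proceedings of AAMAS}.
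\end{list}}

\appendix
\section{Omitted Proofs}

We use the following result of Cook, Gerards, Schrijver, and Tardos (1986). See also Schrijver (1986, Theorems 10.5 and 17.2 and Corollary 17.2a).

\begin{fact}
For every integer matrix $A$ there is a constant $\kappa(A)$ such that the following holds for all vectors $w,b,b'$. Let $y$ maximize $w\cdot y$ subject to $Ay\leq b$, either over real vectors or over integer vectors. If the integer program $\max\{w\cdot y':Ay'\leq b',\ y'\text{ integer}\}$ has an optimal solution, then it has one with $\|y-y'\|\leq\kappa(A)(1+\|b-b'\|)$.
\end{fact}

In both of our applications the variables are the entries of an allocation. The constraints are nonnegativity, the total of each kind, and the inequalities that define $Q$. So the matrix depends only on the base problem and the goal.

\begin{proof}[Proof of Lemma \ref{lem:prices}]
For $p\in\mathbb R^E$, put $p_{g,c_g}=0$. Give each student a budget drawn uniformly from $[0,1]$, and the menu of schools in $\C_g$ whose price is at most her budget. These menus are nested and contain $c_g$. Let $\sigma_g$ be their distribution, and let $x(p)$ be the expected flow of a cohort. The function $x(p)$ is continuous, since for all but finitely many budgets the menu is locally constant in $p$.

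Fix $L>0$. By Kakutani's theorem there is a pair $(p,y)$ such that $y$ maximizes $p\cdot y'$ over $y'\in Q$, and $p$ maximizes $p'\cdot(x(p)-y)$ over $\|p'\|\leq L$. Comparing with $p'=0$, $y'=0$, and $y'=z/D$ gives
\[
p\cdot x(p)\ \geq\ p\cdot y\ \geq\ \max\{0,\ p\cdot z/D\}.
\]
No student pays more than $1$, so $p\cdot x(p)\leq n$. If $p_{g,c}<0$, then $c$ is in every menu of group $g$, and a mass of at least $\gamma(\mu)$ ranks it first. Hence $0\leq p\cdot x(p)\leq n+\gamma(\mu)p_{g,c}$. Every price is therefore at least $-n/\gamma(\mu)$. Since $p\cdot z\leq Dn$ and $z$ is positive, prices are also bounded above, independently of $L$. For large $L$ we thus have $\|p\|<L$, which forces $x(p)=y$. So $x(X^*)=x(p)$ lies in $Q$ and has the largest value there at prices $p$.

For $\theta=(g,P)$, let $\mathrm{rk}(c)$ be the position of $c$ in $P$, with $1$ the best. For $\zeta>0$ define
\[
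u_\theta(c)=\min\big\{p_{g,c'}-\zeta\,(\mathrm{rk}(c)-\mathrm{rk}(c')) : c'\in\C_g,\ \mathrm{rk}(c')\leq\mathrm{rk}(c)\big\}.
\]
This function is strictly decreasing in rank, and $u_\theta(c)\leq p_{g,c}$. If $X^*_{\theta,c}>0$, every school in $\C_g$ preferred to $c$ is strictly more expensive, so $u_\theta(c)=p_{g,c}$ when $\zeta$ is small. Every $X$ satisfying the constraints then has $u\cdot X\leq p\cdot x(X)\leq p\cdot x(X^*)=u\cdot X^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grid}]
Let $h\neq0$. For an item that is not a hit, the labels of the other hits sum to $h$. For a hit with label $w$ they sum to $h+w$, which is zero exactly when $w=h$. This proves the first claim.

A cell has no hit with probability $\prod(1-q)\leq e^{-L}$. The number of hits in a column has a given parity with probability at most $\frac12(1+\prod|1-2q|)\leq\frac12(1+e^{-2L})$. Condition on the columns whose labels are not unit vectors. The event $h=0$ then prescribes the parity of each of the remaining $\log_2W$ columns, and these parities are independent.
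\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Count, for each kind and school, the slots of that kind placed at that school. The best count vectors solve an integer program whose right-hand side changes by $O(1)$ when $f$ changes by at most $1$. Select the lexicographically largest optimal vector. There are finitely many count vectors, so the selected one is the unique maximizer of a slightly perturbed linear objective that is the same for all $f$. By the Sensitivity Theorem, the vectors selected for $f$ and $f'$ differ by $O(1)$. Now fill the slots of each kind in a fixed order, taking the schools in a fixed order. Each boundary between two schools moves by $O(1)$ slots.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:misfire}]
The change does not affect which teams or students are called, or whether team $i$ is ready at any $\bP^s$. So the set of appointed students in $H_i$ is unchanged. It leaves $v_i$ and $r$ unchanged at every $\bP^s$, and it moves $b_i$ by at most $1$.

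The vector $f_i(\bP^s)-f_i(\bP)$ is the difference between two flows of a single student. Hence $f_i(\bP^s)$ takes at most $(|E|+1)^2$ values as $s$ ranges over the appointed students. By readiness, each of these values is repairable both before and after the change. By Lemma \ref{lem:stable}, the students whose special menus change therefore belong to $O(1)$ slots. Each slot has fewer than $W^2$ students.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
The initial matching is admissible, so assume that some half is stocked.

\emph{Misfires.} Let team $i$ misfire. If $I_i$ or $F_i$ is not stocked, no member of the team is appointed or drafted. Otherwise, since $H_i$ has at most $nW^2R$ students, $0\leq\omega_e\leq nW^2Rz_e$. This is less than $W^3R/\log k$, so $I_i$ has at least $\omega_e$ volunteers for $e$. By Lemma \ref{lem:misfire}, the $l$th of them is moved if $l\leq\omega_e-\Lambda$ and is not moved if $l>\omega_e+\Lambda$. Thus $\|\omega-\omega'\|\leq\Lambda$. The vector $\Lambda z+\omega-\omega'$ is then nonnegative and $O(W^2)$, so it can be drafted from $F_i$. Together, the appointed students of the team and the members of $I_i\cup F_i$ have flow
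\[
y_i+\omega'+(\Lambda z+\omega-\omega')=(nW^2R+\Lambda)z\equiv0 .
\]

\emph{The flow of the clearinghouse.} An executing team has $f_i+y_i\in kQ$, so $y_i\equiv-(v_i+b_i)-r$. The total flow $x_Z$ of $Z$ therefore satisfies
\begin{equation}\label{eq:additive}
x_Z\equiv\psi-\nu r_1-\nu r_2 .
\end{equation}

\emph{The sound case.} Since $h\neq0$, the executing team $i$ is the only called team, and it is a hit. So no team misfires, $F_i$ has default flow $a_i$, and $I_i$ has default flow $b_i$. The halves have flow $r$, and the appointed students have default flow $\beta$. The students who are not appointed thus have total flow $f_i$. The flow of the outcome is $f_i+x(Y(f_i))\in kQ$.

\emph{The unsound case.} By \eqref{eq:r} and $\bar x=x^*+O(\tau)$, we have $\dist(r_j,V)=O(k^{4/5})$. Also $\nu\leq J\leq k^{1/7}$ and $\|x_Z\|=O(k^{41/42})$. By \eqref{eq:additive}, $\dist(\psi,V)=O(k^{41/42})$. So every bracketed vector in Step 4b is $O(k^{41/42})=o(\lambda)$. The vectors to be drafted are therefore nonnegative and $O(\lambda)=o(k/\log k)$, and a stocked half can supply them.

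Recall that $r_1=0$ if $B_2$ is not stocked, and $r_2=0$ if $B_1$ is not. In every case, then, the bracketed vectors that are drafted sum to a vector congruent to $\nu r-\psi$. By \eqref{eq:additive}, the flow of the outcome is $j\lambda z+w$, where $j\in\{1,2\}$ is the number of stocked halves, $w\in V$, and $\|w\|=o(\lambda)$. By \eqref{eq:interior}, it lies in $j\lambda DQ\subseteq kQ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sp}]
Every menu contains the initial school, and only volunteers are moved to standby schools. This gives individual rationality.

Fix a student $s$ and the reports of all the others. We show that she is in one of two situations.
\begin{enumerate}[(a)]
\item She receives her reported favorite from a menu that does not depend on her report.
\item She keeps her initial school if she does not volunteer, and all reports with which she volunteers give her one and the same school, either her standby school or her initial school.
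\end{enumerate}
In both situations, truthful reporting is optimal. Whether Step 1 ends the algorithm depends only on who volunteers in the halves. If it does, a member of $Z$ is in (a), so for members of $Z$ we assume that it does not. Note also that $\hat\mu$, and everything computed from it, depends only on the sample.

\emph{The sample.} A member of $S$ chooses from $\C_g$, so she is in (a).

\emph{$s\in H_i$.} Whether team $i$ is called depends only on the sample and on the sets $F_{i'}$ with $i'\neq i$. Whether $s$ is called, and the profile $\bP^s$, do not depend on her report. Hence neither does her menu, and she is in (a).

\emph{$s\in I_i\cup F_i$.} Whether team $i$ misfires does not depend on reports in $I_i\cup F_i$. If it does not misfire, she is in (a). Suppose that it does. If $s\in I_i$, whether she is moved depends only on who volunteers and on a profile from which her report has been removed. If $s\in F_i$, note that $v_i$, $b_i$, and $r$ do not involve the reports of $F_i$. So $\omega$ and $\omega'$ depend on her report only through whether $F_i$ is stocked. Either way she is in (b).

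\emph{$s\in B_j$.} Soundness does not depend on her report. If the clearinghouse is sound, she chooses from her default menu when the other half is stocked and her cohort is admitted, and otherwise she keeps her initial school. Admission depends only on the sample and on earlier cohorts, so she is in (a). If the clearinghouse is not sound, the vector drafted from $B_j$ is determined by $\nu$, $\psi$, $r_{3-j}$, and which halves are stocked. These depend on her report only through whether she volunteers, so she is in (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eff}]
We may take $k$ large, given $\gamma$. Consider the following events.
\begin{enumerate}[(E1)]
\item $\hat\mu$ is the sample's empirical distribution, it has the same support as $\mu$, and $\|\hat\mu-\mu\|\leq k^{-0.3}$.
\item Let $U$ be an initial segment of cohorts of a half, one of the sets $I_i$, or $Z\setminus S$, and let it have $l$ cohorts. For all $(g,P,M)$, it has $ln_g\hat\mu_g(P)\rho_g(M)+O(k^{0.7})$ members of group $g$ with report $P$ and default menu $M$.
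\item Both halves and all the sets $I_i$ and $F_i$ are stocked, and every cell of every grid has a hit.
\item $h\neq0$, and $h_i\neq0$ for every called team $i$.
\end{enumerate}

\emph{The events are likely.} By Hoeffding's inequality, (E1) fails with probability $O(\exp(-k^{1/15}))$. Condition on a sample that satisfies it. All default menus are then fixed, and the other reports remain independent.

In each set $U$, the number of group-$g$ students with menu $M$ is $ln_g\rho_g(M)+O(JW^2)$, and $JW^2\leq k^{1/7}$. Hoeffding's inequality and (E1) thus give (E2). Each student with a standby school volunteers with probability at least $\gamma$, and the sets in (E3) have at least $W^3$ cohorts, so Hoeffding's inequality also shows that they are stocked. The failure probabilities here are at most $\exp(-k^{c})$ for some $c>0$.

A member of $H_i$ is a hit with probability in $[\gamma,1-\gamma]$. A team is a hit with probability at most $1-\gamma$. The default flow of $F_i$ takes at most $(nW^3+1)^{|E|}$ values, so under $\hat\mu$ a team would be a hit with probability at least $\frac\gamma2(nW^3+1)^{-|E|}$. Passing from $\hat\mu$ to $\mu$ multiplies this probability by at least $(1-O(k^{-0.3}))^{nW^3}$, which tends to one. So Lemma \ref{lem:grid} applies to every grid with $L$ a positive constant multiple of $W$.

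It follows that (E1)--(E3) hold except with probability $\exp(-k^{c})$, for some $c>0$, and that $\Pr[h=0]=O(1/W)$. When $h\neq0$, at most one team $i$ is called, and its identity is independent of the reports in the sets $H_{i'}$. So (E4) fails with probability $O(1/W)$. From now on, assume all four events.

\emph{The clearinghouse is sound.} Exactly one team $i$ is called. Since $k^{0.7}=o(\Delta)$, (E2) implies that all cohorts of the halves are admitted and that the default flow of $I_i$ lies in $\mathcal B$. It remains to show that $f=v_i+b+r'$ is repairable for all $b\in\mathcal B$ and $r'\in\mathcal R$.

The sample and $F_i$ have $O(k^{2/3})$ students. So (E2), \eqref{eq:r}, and $\beta=R\bar x+O(1)$ give
\[
f=l\bar x+O(\Delta)=lx^*+O(k^{4/5})\qquad\text{for some } 0\leq l\leq k-R .
\]
Let $\ell=k^{0.82}$, and let $y$ be an integer point of $V$ within $O(1)$ of $lx^*+\ell z$. By \eqref{eq:interior} and $\ell D\leq R$, we have $y\in lQ+\ell DQ\subseteq kQ$. The vector $y-f=\ell z+O(k^{4/5})$ is nonnegative and $o(R)$. For each $(g,c)\in E$, at least $\gamma R/2-O(1)$ slots of group $g$ have a guess that ranks $c$ first. Place $(y-f)_{g,c}$ of them at $c$, and leave all other slots at their initial schools. This placement repairs $f$. So team $i$ executes and the clearinghouse is sound. Every student who is not appointed chooses from her default menu.

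\emph{The outcome is efficient.} Let $x_S$ be the flow of the sample. Consider the integer program that maximizes $u\cdot X$ over allocations of the students outside the sample, subject to $x_S+x(X)\in kQ$. The outcome is feasible for it. By (E2), its right-hand side is within $O(k^{0.7})$ of $k$ times the right-hand side of the linear program in Lemma \ref{lem:prices} for $\hat\mu$. By the Sensitivity Theorem, it has an optimal solution
\[
X'=kX^*+O(k^{0.7}).
\]

Let $X''$ be the allocation that the outcome gives to the students who are neither in the sample nor appointed. The appointed students match the slots in group, ranking, and default menu. So (E2) gives, for $\theta=(g,P)$,
\[
X''_{\theta,c}=(k-R)\,n_g\,\hat\mu_g(P)\,\rho_g(\mathcal M_{\theta,c})+O(k^{0.7}).
\]
Suppose that $X''_{\theta,c}>0$. Then $\hat\mu_g(P)\geq\gamma/2$, and $\mathcal M_{\theta,c}$ contains a menu in the support of $\rho_g$. Since $k-R\leq k(1-|\C|\tau)$, inequality \eqref{eq:rho} yields
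\[
X''_{\theta,c}\ \leq\ kX^*_{\theta,c}-\tfrac{\gamma}{2}k\tau+O(k^{0.7})\ <\ X'_{\theta,c},
\]
where the last step uses $k\tau=k^{0.8}$. Hence $X'-X''$ is nonnegative, and its total for each kind is the number of slots of that kind. It therefore describes a placement. Because $f_i=x_S+x(X'')$, this placement repairs $f_i$. The placement $Y(f_i)$ has at least as much utility, so the outcome solves the integer program.

Suppose that an admissible matching Pareto dominates the outcome. It is individually rational and assigns each student within $\C_g$. The sample members already have their favorite schools in $\C_g$, so it leaves them in place. It thus gives a feasible solution of the integer program with strictly larger utility, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Propositions \ref{prop:adm} and \ref{prop:sp}. Part (ii) follows from Proposition \ref{prop:eff} and $W>k^\eta/2$, with $K$ enlarged to cover small $k$.
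\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lottery}]
The permutation does not depend on the reports, so the first claim follows from Theorem \ref{thm:main}(i).

The permuted profile has the law of independent draws from $\mu$, conditioned on their empirical distribution being $\mu$. That empirical distribution is a most likely one among polynomially many, so the conditioning event has probability at least $k^{-O(1)}$. Hence (E1)--(E3) still hold except with probability $k^{O(1)}\exp(-k^c)$.

Event (E4) depends only on the reports in $Z$. When $j$ balls are drawn from an urn of $N$ balls in $q$ colors, the laws of the color sequences with and without replacement are within $2qj/N$ in total variation (Diaconis and Freedman, 1980, Theorem 4). Applying this to each group shows that the probability of (E4) changes by $O(k^{-1/42})$. Since $\eta<1/42$, all four events hold with probability $1-O(k^{-\eta})$. The proof of Proposition \ref{prop:eff} shows that they imply constrained efficiency.
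\end{proof}

\end{document}
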